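# A short proof of well-posedness for systems of quadratic BSDEs with unbounded terminal data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan, Hu and Tang recently proved existence, uniqueness and stability for systems of quadratic BSDEs with non-convex generators and terminal values having all exponential moments. We give a short proof, including the case in which some equations interact through their martingale integrands. Taking the maximum of suitable scalar processes reduces the system to one scalar inequality. Applied to all Picard iterates at once, this inequality gives boundedness and geometric convergence in a single step. No result on quadratic BSDEs with unbounded data, or on quadratic systems, is used.

## 1. Introduction

### 1.1. The theorem

Let $B$ be a $d$-dimensional Brownian motion on $[0,T]$ with its augmented filtration. All processes are progressively measurable. We study the $\mathbb R^n$-valued equation
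$$Y_t=\xi+\int_t^T g(s,Y_s,Z_s)\,ds-\int_t^T Z_s\,dB_s .\tag{1}$$
We usually suppress $(\omega,t)$. We write $X^*=\sup_{t\le T}|X_t|$ and $\int h=\int_0^T h_t\,dt$, and we set $\operatorname{sgn}0=0$.

Let $L^{\exp}$ be the space of random variables $\zeta$ with $\mathbb E e^{p|\zeta|}<\infty$ for all $p$. Let $\mathcal E$ be the space of continuous processes with $Y^*\in L^{\exp}$, and $\mathcal M$ the space of processes with $\int|Z|^2\in L^p$ for all finite $p$.

Fix a process $\alpha\ge0$ and constants $\beta,k,\bar k\ge0$, $0<\bar\gamma\le\gamma$ and $\delta\in[0,1)$. Fix also a partition $\{1,\dots,n\}=I\cup J$, in which either set may be empty. For $z\in\mathbb R^{n\times d}$, let $z^i$ be its $i$th row and $z^I$ the matrix of rows indexed by $I$.

**Assumption (H).** The generator is continuous in $(y,z)$, and the following hold $d\mathbb P\otimes dt$-a.e., for all values of the arguments.

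*Quadratic components.* For $i\in J$, $g^i$ depends on $z$ only through $w=z^i$. Let $\hat y$ be $y$ with its $i$th coordinate negated. One of the two random fields $f(y,w)=g^i(y,w)$ and $f(y,w)=-g^i(\hat y,-w)$ satisfies
$$\operatorname{sgn}(y^i)f(y,w)\le\alpha+\beta|y|+\tfrac\gamma2|w|^2,\qquad |f(y,w)|\le\alpha+ke^{k|y|}+\tfrac\gamma2|w|^2,\tag{2}$$
and, whenever $\theta\in(0,1)$ and $y_1^i>\theta y_2^i$,
$$\begin{aligned}\frac{f(y_1,w_1)-\theta f(y_2,w_2)}{1-\theta}\le{}&\alpha+\beta\Big|\frac{y_1-\theta y_2}{1-\theta}\Big|+\frac\gamma2\Big|\frac{w_1-\theta w_2}{1-\theta}\Big|^2\\&+k(|y_1|+|y_2|)+\bar k\big(|w_1|^{1+\delta}+|w_2|^{1+\delta}\big).\end{aligned}\tag{3}$$
Moreover, for each $i\in J$, either (3) holds with $\bar k=0$, or
$$f(y,w)\ge\tfrac{\bar\gamma}2|w|^2-\beta|y|-\alpha.\tag{4}$$

*Interacting components.* For $i\in I$, $g^i$ depends on $z$ only through $z^I$, and
$$\operatorname{sgn}(y^i)g^i(y,z)\le\alpha+\beta|y|+\gamma|z^I|,\qquad |g^i(y,z)|\le\alpha+ke^{k|y|}+\gamma|z^I|,\tag{5}$$
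$$g^i(y_1,z_1)-g^i(y_2,z_2)\le\beta|y_1-y_2|+\gamma|z_1^I-z_2^I|\qquad\text{if }y_1^i>y_2^i.\tag{6}$$

**Theorem.** *Assume (H) and $|\xi|+\int\alpha\in L^{\exp}$.*

**(a)** *Equation (1) has a unique solution $(Y,Z)\in\mathcal E\times\mathcal M$.*

**(b)** *If (4) holds for the index $i\in J$, then for $0<\varepsilon\le\bar\gamma/9$,*
$$\mathbb E\exp\Big(\frac{\bar\gamma\varepsilon}2\int|Z^i|^2\Big)\le\mathbb E\exp\Big(6\varepsilon(1+\beta T+kT)Y^*+3\varepsilon\int\alpha\Big).$$

**(c)** *Let $g_m$ satisfy (H) with the same constants and partition, and with $\alpha_m$ in place of $\alpha$. Suppose that $\sup_m\mathbb E\exp\big(p|\xi_m|+p\int\alpha_m\big)<\infty$ for all $p$, and that*
$$|\xi_m-\xi|+\int|g_m(Y,Z)-g(Y,Z)|\longrightarrow0\quad\text{in probability.}$$
*Then the solutions $(Y^{(m)},Z^{(m)})$ with data $(\xi_m,g_m)$ satisfy, for all $p\ge1$,*
$$\mathbb E\exp\big(p(Y^{(m)}-Y)^*\big)\to1,\qquad \mathbb E\Big(\int|Z^{(m)}-Z|^2\Big)^{p/2}\to0.$$

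For $I=\emptyset$, this gives Theorems 2.2 and 2.5 of Fan, Hu and Tang [6].

It also gives their Theorem 2.7. For $i\in I$, their assumption (H3) requires (2) and (3) with $w=z^I$, with $\bar k=0$, and with $\gamma|\cdot|$ in place of $\frac\gamma2|\cdot|^2$. For either choice of $f$, this implies (5). Multiplying by $1-\theta$ and letting $\theta\uparrow1$ gives (6).

Thus the theorem covers the three theorems of [6] on general unbounded terminal values. Theorems 2.11 and 2.13 of [6] concern bounded or BMO terminal values under different hypotheses, and are not treated here.

### 1.2. Previous work

Kobylanski [7] solved scalar quadratic BSDEs with bounded data. Briand and Hu obtained existence for unbounded data by localization and monotone stability [2]. They proved uniqueness for convex generators by estimating the $\theta$-difference $Y-\theta Y'$ [3]. Fan, Hu and Tang treated non-convex scalar generators in [4], systems with convex or concave components in [5], and the present systems in [6].

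The proof in [6] is the only one we know of. It starts from the scalar theorem for unbounded data [4] and runs a Picard iteration. One induction, using the inequalities of Doob and Hölder, bounds the iterates. Exponential moments of $\int|Z^i|^2$ then control the last term of (3). A second induction bounds the $\theta$-differences, after their positive and negative parts have been estimated separately. These estimates are reworked for stability, and again for interacting components.

### 1.3. What is new

The contribution is the proof, which rests on three observations.

1. **An estimate is needed only where a process is the largest in a family.** We put the components and their $\theta$-differences into one family. Every coupling term is then bounded by the maximum of the family, and one scalar estimate suffices (Lemmas 1 and 3).
2. **The last term of (3) can be removed algebraically.** A change of $\theta$ lets (4) absorb it (Lemma 2). Exponential moments of $Z$ therefore play no role in (a) or (c).
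3. **All Picard iterates fit into one family.** Giving the $m$th increment the weight $2^m$ replaces both inductions and yields a geometric rate. The same step removes a truncation of the data, so the scalar theory for unbounded data is not needed.

The $\theta$-difference, the exponential submartingale in Lemma 1 and the method of Lemma 4 come from [2, 3]. Passing to the largest component is a classical device for weakly coupled parabolic systems; see [9]. The proof of (b) is a variant of an argument in [4].

Besides standard stochastic calculus, we use two classical existence results, both of which also underlie [6]. In each, the terminal value is **bounded** and $A$ is a constant.

**Fact A** (Kobylanski [7, Theorem 2.3]). *A scalar BSDE whose generator is continuous in $(y,z)$ and satisfies $|f(y,z)|\le A(1+|z|^2)$ has a solution with $Y$ bounded.*

**Fact B** (Pardoux [8]; see also [1, Section 4]). *Let a vector generator $f$ be continuous in $y$ and uniformly Lipschitz in $z$, with*
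$$(y'-y)\cdot\big(f(y',z)-f(y,z)\big)\le A|y'-y|^2,\qquad |f(y,0)|\le Ae^{A|y|}.$$
*Then the BSDE has a solution with $\mathbb E\big[(Y^*)^2+\int|Z|^2\big]<\infty$.*

Fact B is needed only when $I\ne\emptyset$.

### 1.4. Conventions

The letter $C$ denotes constants depending only on $n$, $T$ and the constants in (H).

Let $\sigma$ be the diagonal matrix with entry $-1$ at those $i\in J$ for which the second choice of $f$ is made, and $+1$ elsewhere. Replace $(\xi,Y,Z)$ by $(\sigma\xi,\sigma Y,\sigma Z)$ and $g(y,z)$ by $\sigma g(\sigma y,\sigma z)$. Since this preserves all norms, we may assume that $f=g^i$ for every $i\in J$.

For every $i$, we have $g^i(y_1,z)-g^i(y_2,z)\le\beta|y_1-y_2|$ when $y_1^i>y_2^i$. For $i\in I$ this is (6). For $i\in J$, take $w_1=w_2$ in (3), multiply by $1-\theta$ and let $\theta\uparrow1$. By continuity and symmetry,
$$|g^i(y_1,z)-g^i(y_2,z)|\le\beta|y_1-y_2|\qquad\text{if }y_1^i=y_2^i.\tag{7}$$

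## 2. The maximum principle

**Lemma 1.** *Let $\mathcal X$ be a finite family of real Itô processes $dX=-F^Xdt+V^XdB$, and let $M=\max_{X\in\mathcal X}X$. Suppose that $M\ge0$ and $M\in\mathcal E$. Let $c\ge1$, and let $h\ge0$ be a process with $\int h\in L^{\exp}$. Assume that each $X\in\mathcal X$ satisfies*
$$F^X\le h+c\,(M+|V^X|^2)\qquad\text{a.e. on }\{X=M\}.\tag{8}$$
*Then, with $\zeta=M_T+\int h$,*
$$\mathbb E e^{pM^*}\le4\,\mathbb E\exp\big(4ce^{cT}p\,\zeta\big)\quad(p\ge1),\qquad M^*\le e^{cT}\|\zeta\|_\infty .$$

The constants do not depend on the size of the family.

*Proof.* For continuous semimartingales, Tanaka's formula gives
$$d(X\vee X')=\mathbf 1_{X>X'}\,dX+\mathbf 1_{X\le X'}\,dX'+dL$$
with $L$ continuous and nondecreasing. Applying it repeatedly, we get $dM=-F\,dt+V\,dB+dL$ for another such $L$. At each time, $(F,V)$ equals $(F^X,V^X)$ for some $X$ attaining the maximum. Hence $F\le h+c(M+|V|^2)$.

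Put $R_t=e^{ct}M_t+\int_0^te^{cs}h_s\,ds$ and $\rho=2cp$. By Itô's formula, the finite variation part of $e^{\rho R}$ has differential at least
$$\rho\, e^{\rho R_t}e^{ct}\Big(\frac\rho2e^{ct}-c\Big)|V_t|^2dt\ge0 .$$
Since $R\in\mathcal E$, the process $e^{\rho R}$ is a submartingale. Also $0\le M\le R$ and $R_T\le e^{cT}\zeta$. The first bound follows from Doob's $L^2$ inequality, and the second from the submartingale property. ∎

We write $\theta$-differences as extrapolations $x+\lambda(x'-x)$. The next lemma disposes of the last term of (3).

**Lemma 2.** *Let $i\in J$ and $\lambda\ge2$. Given $(y,w)$ and $(y',w')$, put*
$$u=y+\lambda(y'-y),\qquad v=w+\lambda(w'-w),\qquad F=g^i(y,w)+\lambda\big(g^i(y',w')-g^i(y,w)\big).$$
*If $u^i\ge\max(1,|y^i|)$, then $F\le C(1+\alpha+|y|+|u|+|v|^2)$.*

*Proof.* If (3) holds with $\bar k=0$, use that version and set $\varepsilon=0$. Otherwise set $\varepsilon=\bar\gamma/(4\gamma)\le1/4$. Define $\theta\in(0,1)$ by $1/(1-\theta)=(1-\varepsilon)\lambda$. For any $x,x'$,
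$$\frac{x'-\theta x}{1-\theta}=(1-\varepsilon)\big(x+\lambda(x'-x)\big)+\varepsilon x .$$
Since $(1-\varepsilon)u^i+\varepsilon y^i>0$, we may apply (3) with $(y_1,w_1)=(y',w')$ and $(y_2,w_2)=(y,w)$. Its left side is $(1-\varepsilon)F+\varepsilon g^i(y,w)$.

The point $(y',w')$ lies on the segment from $(y,w)$ to $(u,v)$. Thus $|y'|\le|y|+|u|$ and $|w'|^{1+\delta}\le|w|^{1+\delta}+1+|v|^2$. Also $|(1-\varepsilon)v+\varepsilon w|^2\le2|v|^2+2\varepsilon^2|w|^2$. Therefore
$$(1-\varepsilon)F\le C(1+\alpha+|y|+|u|+|v|^2)+\Big[\gamma\varepsilon^2|w|^2+2\bar k|w|^{1+\delta}-\varepsilon g^i(y,w)\Big].$$
In the first case the bracket vanishes. In the second, (4) holds and $\varepsilon\bar\gamma/2=2\gamma\varepsilon^2$, so the bracket is at most
$$\alpha+\beta|y|+\sup_{s\ge0}\big(2\bar ks^{1+\delta}-\gamma\varepsilon^2s^2\big).$$
The supremum is finite because $\delta<1$. ∎

Call an $\mathbb R^n$-valued Itô process $Y$ *admissible* if $Y\in\mathcal E$. Its integrand $Z$ and its *residual* $r$ are defined by
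$$dY=-\big(g(Y,Z)+r\big)dt+Z\,dB .$$
Solutions of (1) have residual zero.

Write $\langle x\rangle=\sqrt{1+|x|^2}$. For admissible $Y,Y'$ and $\lambda\ge2$, let $\mathcal X_\lambda(Y,Y')$ consist of the processes
$$\pm Y^i\ \ \text{and}\ \ Y^i+\lambda(Y'-Y)^i\quad(i\in J),\qquad\quad\langle Y^I\rangle,\qquad\quad\langle\lambda(Y'-Y)^I\rangle,$$
together with the same processes with $Y$ and $Y'$ exchanged. If $I=\emptyset$, the last two are the constant $1$.

**Lemma 3.** *Let $N$ be the maximum of $\mathcal X_\lambda(Y,Y')$, and let $D=1+|Y|+|Y'|+\lambda|Y'-Y|$. Then*
$$1\le N\le D\le CN.\tag{9}$$
*If $r,r'$ are the residuals of $Y,Y'$, every $X\in\mathcal X_\lambda(Y,Y')$ satisfies*
$$F^X\le C\big(\alpha+\lambda|r|+\lambda|r'|+N+|V^X|^2\big)\qquad\text{a.e. on }\{X=N\}.\tag{10}$$

*Proof.* Clearly $1\le N\le D$. For $i\in J$, the process $\lambda(Y'-Y)^i$ is the sum of two members of the family, and so is its negative. Hence $\lambda|(Y'-Y)^i|\le2N$. The other coordinates occurring in $D$ are bounded directly by members of the family. This proves (9).

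By symmetry, (10) requires three cases.

*Case $X=\pm Y^i$.* On $\{X=N\}$ we have $X\ge1$, so the sign is $\operatorname{sgn}(Y^i)$. Apply the first inequality in (2), and then (9).

*Case $X=Y^i+\lambda(Y'-Y)^i$.* On $\{X=N\}$ we have $X\ge\max(1,|Y^i|)$. Apply Lemma 2, in which $v=V^X$ and $|y|,|u|\le D$. The residuals contribute at most $\lambda|r|+\lambda|r'|$.

*Case $X=\langle P\rangle$, where $P=Y^I$ or $P=\lambda(Y'-Y)^I$.* Write $dP=-G\,dt+Q\,dB$ and $a=\alpha+\beta D+\lambda|r|+\lambda|r'|$. By (5) or (6), respectively, $P^iG^i\le|P^i|(a+\gamma|Q|)$ for every $i\in I$. Itô's formula gives $V^X=P^\top Q/X$ and
$$F^X=\frac{P\cdot G}X-\frac{|Q|^2}{2X}+\frac{|V^X|^2}{2X}\le\sqrt n\,a+\Big(\sqrt n\,\gamma|Q|-\frac{|Q|^2}{2X}\Big)+\frac12|V^X|^2 .$$
The term in parentheses is at most $n\gamma^2X/2$. ∎

Apply Lemma 1 to $\mathcal X_\lambda(Y,Y')$ stopped at a stopping time $\tau\le T$. By Lemma 3, for all $p\ge1$ and $\lambda\ge2$,
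$$\mathbb E\exp\Big(p\sup_{t\le\tau}D_t\Big)\le4\,\mathbb E\exp\Big(Cp\Big[D_\tau+\int_0^\tau\big(\alpha+\lambda|r|+\lambda|r'|\big)dt\Big]\Big),\tag{11}$$
provided the integral belongs to $L^{\exp}$.

**Proof of uniqueness in (a).** For two solutions, $r=r'=0$ and $D_T=1+2|\xi|$. By (11) with $\tau=T$, the quantity $\lambda\,\mathbb E(Y'-Y)^*$ stays bounded as $\lambda\to\infty$. Hence $Y=Y'$. The martingale parts then agree, so $Z=Z'$. ∎

## 3. Existence

We first record the standard passage from convergence of $Y$ to convergence of $Z$. It uses only the growth bounds.

**Lemma 4.** *Consider a collection of admissible processes. Each may have its own generator and its own $\alpha$, with the constants and partition in (H) fixed. Suppose that $e^{Y^*}$ and $\int(\alpha+|r|)$ are bounded in every $L^p$, $p<\infty$, over the collection. Then so is $\int|Z|^2$. Moreover, there is a constant $C'$ such that any two members satisfy*
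$$\mathbb E\int|Z-Z'|^2\le C'\,\|(Y-Y')^*\|_2 .$$

*Proof.* Put $G=g(Y,Z)+r$ and $a=\alpha+ke^{k|Y|}+|r|$. Then $|G^i|\le a+\frac\gamma2|Z^i|^2$ for $i\in J$, and $|G^i|\le a+\gamma|Z^I|$ for $i\in I$. With $\kappa=\gamma+1$, let
$$\Psi(y)=|y^I|^2+\sum_{i\in J}\cosh(\kappa y^i).$$
By Itô's formula, the drift of $\Psi(Y)$ is at least
$$|Z^I|^2-2\sqrt n\,|Y|\big(a+\gamma|Z^I|\big)+\sum_{i\in J}\kappa\cosh(\kappa Y^i)\big(\tfrac12|Z^i|^2-a\big)\ \ge\ \tfrac12|Z|^2-Ce^{\kappa|Y|}(1+a).$$
Let $S_t=\int_0^t|Z|^2ds$ and $\Lambda=Ce^{\kappa Y^*}(1+\int a)$, with $C$ large. Then $\Lambda$ is bounded in every $L^p$, $|\nabla\Psi(Y)|\le\Lambda$, and
$$S_t\le\Lambda+2\Big|\int_0^t\nabla\Psi(Y)^\top Z\,dB\Big|.$$
Let $\tau$ be a stopping time with $S_\tau$ bounded. The Burkholder–Davis–Gundy and Cauchy–Schwarz inequalities give
$$\|S_\tau\|_p\le\|\Lambda\|_p+C_p\|\Lambda\|_{2p}\|S_\tau\|_p^{1/2}.$$
Letting $\tau\uparrow T$ shows that $S_T$ is bounded in every $L^p$. Hence so is $\int|G|$.

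Finally, Itô's formula for $|Y-Y'|^2$ gives
$$\mathbb E\int|Z-Z'|^2\le\mathbb E\Big[(Y-Y')^*\Big(|Y_T-Y'_T|+2\int|G-G'|\Big)\Big].$$
Apply the Cauchy–Schwarz inequality. ∎

Next we construct one Picard step with truncated data.

**Lemma 5.** *Let $W$ be a bounded $\mathbb R^n$-valued process and let $K>0$. There is a bounded admissible $Y$ with*
$$Y_T=\xi\mathbf 1_{|\xi|\le K},\qquad |r^i|\le\beta|Y-W|+(\alpha-K)^+\quad(1\le i\le n).$$

*Proof.* Let $\phi(x)=\operatorname{sgn}(x)\big(|x|-(\alpha-K)^+\big)^+$ and $\tilde g^i=\phi(g^i)$. Then $|\tilde g^i-g^i|\le(\alpha-K)^+$. The map $\phi$ is odd, nondecreasing and $1$-Lipschitz, and $\phi(\alpha+x)\le K+x$ for $x\ge0$. So $\tilde g$ is continuous, satisfies (6), and satisfies (2) and (5) with $K$ in place of $\alpha$.

Split the indices into the blocks $I$ and $\{i\}$, $i\in J$. In the equations of each block, use the generator $\tilde g$ and the terminal value $\xi\mathbf 1_{|\xi|\le K}$, and freeze the $y$-coordinates outside the block at $W$. The blocks then decouple.

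For a block $\{i\}$ with $i\in J$, the scalar generator satisfies
$$\operatorname{sgn}(y)f\le A(1+|y|+|z|^2),\qquad |f|\le A(e^{k|y|}+|z|^2)$$
for some constant $A\ge1$. Replace $y$ in $f$ by its projection onto $[-b,b]$, where $b>0$. This preserves the first inequality, and Fact A gives a bounded solution $Y^i$. Lemma 1 applied to $\{1,Y^i,-Y^i\}$ bounds $|Y^i|$ by a constant independent of $b$. For large $b$, the projection is therefore inactive.

For the block $I$, (5), (6) and continuity give the hypotheses of Fact B. These hypotheses imply $2y\cdot f(y,z)\le A'(1+|y|^2)+|z|^2$ for some constant $A'$. Thus $e^{A't}(1+|Y^I_t|^2)$ is a submartingale with bounded terminal value, and $Y^I$ is bounded.

In the $i$th equation the coordinate $y^i$ was not frozen. By (7), freezing changes $g^i$ by at most $\beta|Y-W|$. This gives the bound on $r^i$. ∎

**Proof of existence in (a).**

*Step 1: the iteration.* By dominated convergence, choose $K_m\uparrow\infty$ so fast that
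$$\eta_m=|\xi|\mathbf 1_{|\xi|>K_m}+\int(\alpha-K_m)^+\qquad\text{satisfies}\qquad\mathbb E\exp(8^m\eta_m)\le2 .$$
Then $\eta=\sum_{m\ge1}2^m\eta_m$ belongs to $L^{\exp}$. Indeed, Jensen's inequality gives
$$\mathbb E e^{p\eta}\le\sum_{m\ge1}2^{-m}\,\mathbb E\exp(p4^m\eta_m),$$
where every expectation on the right is finite, and is at most $2$ once $2^m\ge p$.

Set $Y^{(0)}=0$. For $m\ge1$, let $Y^{(m)}$ be given by Lemma 5 with $W=Y^{(m-1)}$ and $K=K_m$. Denote its integrand and residual by $Z^{(m)}$ and $r^{(m)}$.

*Step 2: all iterates at once.* Fix $q\ge1$, and let $M$ be the maximum of the family
$$\mathcal X=\bigcup_{m=1}^q\mathcal X_{2^m}\big(Y^{(m)},Y^{(m+1)}\big).$$
The process $M$ is bounded. By (9) and $Y^{(0)}=0$,
$$2^m|Y^{(m)}-Y^{(m-1)}|\le CM\qquad(1\le m\le q+1).\tag{12}$$
For the same $m$, Lemma 5 therefore gives
$$2^m|r^{(m)}|\le C\big(M+2^m(\alpha-K_m)^+\big).$$
A process attaining the maximum of $\mathcal X$ also attains the maximum of its own subfamily. So (10) shows that $\mathcal X$ satisfies (8), with $c=C$ and
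$$h=C\Big(\alpha+\sum_{m\ge1}2^m(\alpha-K_m)^+\Big).$$
Moreover, $\int h\le C(\int\alpha+\eta)$, and $M_T\le1+2|\xi|+\eta$ by (9). Lemma 1 now bounds $\mathbb E e^{pM^*}$ independently of $q$. By (12) and monotone convergence,
$$\Gamma:=\sup_{m\ge1}\,2^m\big(Y^{(m)}-Y^{(m-1)}\big)^*\in L^{\exp}.$$
Consequently $(Y^{(m)})^*\le\Gamma$, and $Y^{(m)}$ converges uniformly to some $Y\in\mathcal E$, with
$$(Y-Y^{(m)})^*\le2^{-m}\Gamma .$$

*Step 3: the limit.* We have $|r^{(m)}|\le C\big(2^{-m}\Gamma+(\alpha-K_m)^+\big)$. Thus $r^{(m)}\to0$ in $L^1(d\mathbb P\otimes dt)$, and Lemma 4 applies to the iterates. It shows that $Z^{(m)}$ converges in $L^2(d\mathbb P\otimes dt)$ to some $Z$, which belongs to $\mathcal M$ by Fatou's lemma.

By continuity, $g(Y^{(m)},Z^{(m)})\to g(Y,Z)$ in $d\mathbb P\otimes dt$-measure. These functions are dominated by the uniformly integrable sequence $C(\alpha+e^{k\Gamma}+|Z^{(m)}|^2)$, so they converge in $L^1$. Letting $m\to\infty$ in
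$$Y^{(m)}_t=\xi\mathbf 1_{|\xi|\le K_m}+\int_t^T\big(g(Y^{(m)},Z^{(m)})+r^{(m)}\big)ds-\int_t^TZ^{(m)}dB$$
gives (1). This completes the proof of (a). ∎

## 4. The exponential bound and stability

**Proof of (b).** Put
$$S=\int|Z^i|^2,\qquad U=\int_0^TZ^i\,dB,\qquad R=(2+\beta T)Y^*+\int\alpha .$$
Equation (1) and inequality (4) give $\frac{\bar\gamma}2S\le R+U$. Since $\bar\gamma\ge9\varepsilon$,
$$\frac{\bar\gamma\varepsilon}2S\le\frac{3\varepsilon}2(R+U)-\frac{\bar\gamma\varepsilon}4S\le\frac{3\varepsilon}2R+\frac12\Big(3\varepsilon U-\frac{9\varepsilon^2}2S\Big).$$
A stochastic exponential has expectation at most $1$. The Cauchy–Schwarz inequality therefore gives
$$\mathbb E e^{\bar\gamma\varepsilon S/2}\le\big(\mathbb E e^{3\varepsilon R}\big)^{1/2}\le\mathbb E e^{3\varepsilon R},$$
which implies (b). ∎

**Proof of (c).** Estimate (11) involves only norms, so it holds for each $g_m$, whatever choices of sign are made in (H). Applied to the pair $(Y^{(m)},Y^{(m)})$, it gives
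$$\sup_m\mathbb E\exp\big(p(Y^{(m)})^*\big)<\infty\qquad(p\ge1).\tag{13}$$

Relative to $g_m$, the process $Y$ has residual $r_m=g(Y,Z)-g_m(Y,Z)$. Fix $\lambda\ge2$ and put
$$\Delta_m=|Y^{(m)}-Y|,\qquad\tau_m=T\wedge\inf\Big\{t:\lambda\int_0^t|r_m|\,ds\ge1\Big\}.$$
By hypothesis, $\mathbb P(\tau_m<T)\to0$, and hence $\Delta_m(\tau_m)\to0$ in probability.

Apply (11) to the pair $(Y^{(m)},Y)$, with generator $g_m$ and stopping time $\tau_m$. By (13) and the Cauchy–Schwarz inequality,
$$\mathbb E\exp\Big(\lambda\sup_{t\le\tau_m}\Delta_m(t)\Big)\le C_0\Big(\mathbb E\exp\big(C\lambda\Delta_m(\tau_m)\big)\Big)^{1/2},$$
where $C_0$ is independent of $m$ and $\lambda$. By (13), the variables in the last expectation are uniformly integrable, so that expectation tends to $1$. Markov's inequality gives
$$\limsup_{m\to\infty}\mathbb P(\Delta_m^*>x)\le C_0e^{-\lambda x}\qquad(x>0).$$
Letting $\lambda\to\infty$ shows that $\Delta_m^*\to0$ in probability. By (13) again, $\mathbb E e^{p\Delta_m^*}\to1$ for all $p$.

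Finally, apply Lemma 4 to $Y$ and the $Y^{(m)}$, each with its own generator and zero residual. It shows that $\int|Z^{(m)}-Z|^2$ tends to $0$ in $L^1$ and is bounded in every $L^p$. It therefore tends to $0$ in every $L^p$. ∎
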